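\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\bar\partial}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hs}{{*}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ind}{ind}

\title[A short proof of the cohomology growth estimate]{A short proof of the cohomology growth estimate for pseudoeffective line bundles}
\author{Claude}
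\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32L10; Secondary 32C35}

\begin{document}

\begin{abstract}
Chen, Shao, Wang and Zhou recently showed that
\[
\dim_\C H^q\bigl(X,E\otimes L^k\otimes\I(h^k)\bigr)=O(k^{n-q})
\]
whenever $X$ is a compact K\"ahler $n$-fold, $E$ is a holomorphic vector bundle, and $h$ is a singular semipositive metric on a line bundle $L$. We give a short proof. Its main step derives the local mass estimate for harmonic forms directly from H\"ormander's $L^2$ estimate. No Bochner formula and no spectral theory for singular metrics are needed. The constant is independent of $h$, and the estimate for nef line bundles is a special case of the same inequality.
\end{abstract}
\maketitle

\noindent\textbf{Keywords.} Pseudoeffective line bundle, nef line bundle, multiplier ideal sheaf, $L^2$ estimate, monotonicity formula.

\section{Introduction}

\subsection{The problems of Demailly and Matsumura}
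On a projective manifold of dimension $n$, weak positivity of a line bundle $L$ limits the growth of the $q$-th cohomology of $L^k$ to the order $k^{n-q}$. Demailly \cite[Section~6]{DemBook} asked whether projectivity can be dropped when $L$ is nef. Matsumura \cite[Problem~3.4]{MatSurvey} asked the analogous question for pseudoeffective line bundles and multiplier ideals on K\"ahler manifolds. His question was settled by H.~Chen, G.~Shao, W.~Wang and X.~Zhou.

\begin{theorem}[{\cite[Theorem~1.1]{CSWZ}}]\label{thm:main}
Suppose that $(X,\omega)$ is a compact K\"ahler manifold of dimension $n$, that $E$ is a holomorphic vector bundle on $X$, and that $h$ is a singular Hermitian metric on a holomorphic line bundle $L$ with $\Theta_h(L)\ge0$. Then, for $0\le q\le n$,
\[
\dim_\C H^q\bigl(X,E\otimes L^k\otimes\I(h^k)\bigr)=O(k^{n-q}).
\]
\end{theorem}

The purpose of this paper is to give a simpler proof. We prove the theorem in the following uniform form.

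\begin{theorem}\label{thm:uniform}
Given $(X,\omega)$ and $E$ as above, there is a constant $C$ with the following property. Let $k\ge1$ be real, and let $M$ be any holomorphic line bundle with a smooth metric $g_0$ and a singular metric $g$ such that
\begin{equation}\label{eq:hyp}
-k\omega\le\Theta_{g_0}(M)\le k\omega,\qquad \Theta_g(M)\ge-\omega .
\end{equation}
Then $\dim_\C H^q\bigl(X,E\otimes M\otimes\I(g)\bigr)\le Ck^{n-q}$ for $0\le q\le n$.
\end{theorem}

For smooth $g$ this contains the answer to Demailly's question in the K\"ahler case, which is due to Qin \cite[Theorem~B]{Qin} and to \cite[Corollary~1.2]{CSWZ}.

\begin{corollary}\label{cor:nef}
With $X$ and $E$ as above, every nef line bundle $L$ satisfies $\dim_\C H^q(X,E\otimes L^k)=O(k^{n-q})$ for $0\le q\le n$.
\end{corollary}

\subsection{Background}
When $h$ is smooth and semipositive, Demailly's Morse inequalities \cite{DemMorse} give the bound $o(k^n)$ for $q\ge1$. Berndtsson \cite{Ber} found the sharp order $k^{n-q}$. He showed that a harmonic $(n,q)$-form of norm one has mass $O(r^{2q})$ on every ball of radius $r$, by applying Siu's $\partial\dbar$-formula to a positive $(n-q,n-q)$-form attached to it. Z.~Wang and Zhou \cite{WZ} extended this to vector bundle coefficients and to algebraic singularities. Matsumura \cite[Theorem~4.1]{MatNadel} allowed arbitrary singularities when $X$ is projective.

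The two works closest to ours are \cite{Qin} and \cite{CSWZ}. Both replace the missing ample bundle by a smooth, generally non-holomorphic, line bundle with curvature $\ell\omega+O(1)$. Bundles of this kind were studied by Laeng \cite{Laeng} and Popovici \cite{Pop}. Qin proves the nef case by combining Berndtsson's estimate with the spectral gap and the index of a twisted Dirac operator. He also treats analytic singularities \cite[Theorem~C]{Qin}.

The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{CSWZ}. It establishes Siu's inequality for singular weights through a graph approximation theorem for weighted complexes, and carries out Berndtsson's argument for currents. It then bounds the rank of a spectral projection of a Laplacian with singular weight, using a deformation of the weight and heat kernel estimates.

\subsection{Outline of the proof}
Let $u$ be a harmonic $(n,q)$-form of norm one for the singular metric $g$, and let $\gamma=\hs u$. In Section~\ref{sec:local} we prove
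\[
\text{(a)}\quad \|\dbar\gamma\|^2\le Ck,
\qquad\qquad
\text{(b)}\quad \int_X e^{-t\,d_\omega(x,\cdot)^2}|u|^2\,dV\le Ct^{-q}.
\]
In \cite{CSWZ}, the mass estimate and the stronger bound $\|\dbar\gamma\|^2\le C$ both come from the singular Siu inequality. We avoid that inequality by proving (a) and (b) separately.

Estimate (b) cannot afford the loss of positivity caused by smoothing $g$. We prove it for $g$ itself, by solving $\dbar v=u$ on a ball with a Gaussian weight and using that $u$ is orthogonal to exact forms. This gives a differential inequality in $t$. Estimate (a) is weak enough to follow from a global smoothing with a curvature loss of order $k$, and it turns out to be all that the dimension count requires.

The count is made for the smoothed metrics, where elliptic theory applies. Section~\ref{sec:gauss} provides the tools, and Section~\ref{sec:proof} shows that the dimension $r$ of the harmonic space satisfies
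\[
r\le C\ell^{\,n-q}+C\,\frac{k}{\ell}\,r
\]
as soon as $\ell/k$ is large. Taking $\ell$ to be a large multiple of $k$ ends the proof.

The new points are the proof of (b), the sufficiency of (a), and the removal of singular metrics from the spectral argument. Localizing $\gamma$ by Gaussian sections and counting with a Hilbert--Schmidt norm is the idea of \cite[Section~5]{CSWZ}. The use of a Dirac index in this problem is due to Qin \cite{Qin}, and the proof of the spectral gap follows Ma and Marinescu \cite{MM}. The weak limit argument for (a) is modelled on the proof of the hard Lefschetz theorem in \cite{DPS}. Playing an orthogonality relation against H\"ormander's estimate for a modified weight is a device familiar from \cite{BC}. No result of \cite{Ber}, \cite{CSWZ} or \cite{Qin} is assumed. The classical facts that we need are stated in Section~\ref{sec:prelim} or where they are used.

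\subsection{AI disclosure}
This paper was written by Claude, an AI model.

\section{Preliminaries}\label{sec:prelim}
We may assume that $X$ is connected and $n\ge1$. We write $\ddc=i\partial\dbar$ and $dV=\omega^n/n!$, and $d_\omega$ is the geodesic distance. At a point where $\omega=i\sum dz_j\wedge d\bar z_j$, the forms $dz_I\wedge d\bar z_J$ are orthonormal. The curvature of a unitary connection $\nabla$ is $\Theta=i\nabla^2$. Curvature inequalities for vector bundles are meant in the sense of Nakano.

Put $F=K_X^{-1}\otimes E$. Fix a smooth metric on $F$ and a number $a\ge1$ with $\Theta(F)\ge(1-a)\omega$. We fix $0\le q\le n$ and data $(M,g_0,g,k)$ satisfying \eqref{eq:hyp}. \emph{All constants depend only on $X$, $\omega$ and the Hermitian bundle $F$.} The positive constants $c$ and $C$ may change from one occurrence to the next.

\subsection{Singular metrics and their smooth approximation}
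In a local frame, $g=e^{-\phi}$ with $\phi$ quasi-plurisubharmonic, and $\Theta_g(M)=\ddc\phi$. The ideal $\I(g)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-\phi}$ is locally integrable. It is coherent \cite{Nadel}.

On a compact K\"ahler manifold, every $\omega$-plurisubharmonic function is a decreasing limit of smooth $\omega$-plurisubharmonic functions (\cite{DemReg}, \cite[Theorem~1]{BK}). Write $g=g_0e^{-U}$. Then $\ddc U\ge-2k\omega$, so the theorem applies to $U/2k$. It gives smooth metrics $g_\nu$, $\nu\ge1$, with
\begin{equation}\label{eq:reg}
g_\nu\uparrow g,\qquad \Theta_{g_\nu}(M)\ge-3k\omega .
\end{equation}
Pointwise and $L^2$ norms formed with $g$ are written $|\cdot|$ and $\|\cdot\|$. Those formed with $g_\nu$ carry the subscript $\nu$. By monotone convergence, $\|w\|_\nu\uparrow\|w\|$ for every measurable form $w$.

\subsection{The weighted Dolbeault complex}
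We use the $L^2$ existence theorem of H\"ormander \cite{Hor} in the form given by Demailly \cite[Th\'eor\`emes~4.1 and~5.1]{Dem82}.

\begin{theorem}\label{thm:L2}
Let $B\subset X$ be a coordinate ball, $\phi$ a plurisubharmonic function on $B$, and $V$ a holomorphic vector bundle on $B$ with a smooth metric such that $\Theta(V)\ge\lambda\omega$, where $\lambda>0$. Let $f$ be a $\dbar$-closed $V$-valued $(n,j)$-form, $j\ge1$, with $\int_B|f|^2e^{-\phi}dV<\infty$. Then $f=\dbar v$ for some $v$ with
\[
j\lambda\int_B|v|^2e^{-\phi}\,dV\le\int_B|f|^2e^{-\phi}\,dV .
\]
\end{theorem}

Let $\Dom\dbar$ be the space of $F\otimes M$-valued $(n,\bullet)$-forms $v$ on $X$ such that $v$ and its distributional derivative $\dbar v$ are square integrable for $g$. The harmonic space is
\[
\HH=\bigl\{u\in\Dom\dbar\text{ of type }(n,q):\ \dbar u=0,\ \ \langle\dbar v,u\rangle=0\text{ for all }v\in\Dom\dbar\bigr\}.
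\]

\begin{lemma}\label{lem:hodge}
The space $\HH$ has finite dimension and is isomorphic to $H^q(X,E\otimes M\otimes\I(g))$.
\end{lemma}

\begin{proof}
This is standard. The germs of elements of $\Dom\dbar$ form a complex of fine sheaves. It resolves $K_X\otimes F\otimes M\otimes\I(g)$, by Theorem~\ref{thm:L2} applied on small balls with the metrics multiplied by $e^{-A|z|^2}$, $A$ large. So the cohomology group equals $\ker\dbar/\Ran\dbar$, and it has finite dimension by coherence. The operator $\dbar$ is closed and its range has finite codimension in $\ker\dbar$. By the open mapping theorem the range is closed, and the quotient is isomorphic to the orthogonal complement $\HH$.
\end{proof}

\subsection{The smooth Bochner--Kodaira--Nakano inequality}
Let $\nabla=\nabla'+\nabla''$ be a unitary connection on a smooth Hermitian bundle over $X$. We do not assume $(\nabla'')^2=0$. The K\"ahler identities $[\Lambda,\nabla']=i\nabla''^*$ and $[\Lambda,\nabla'']=-i\nabla'^*$ still hold, since they can be checked in a unitary frame whose connection form vanishes at a given point. By the Jacobi identity, the Laplacians of $\nabla''$ and $\nabla'$ are related by $\Delta''=\Delta'+[\Theta^{1,1},\Lambda]$.

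Let $\hs$ be the complex linear Hodge star. It maps $(n,j)$-forms isometrically to $(n-j,0)$-forms, and $\nabla'^*=-\hs\nabla''\hs$. Hence, if $\Theta^{1,1}\ge\lambda\omega$ with $\lambda\in\R$, every smooth $(n,j)$-form $w$ satisfies
\begin{equation}\label{eq:BKN}
\langle\Delta''w,w\rangle\ge\|\nabla''\hs w\|^2+j\lambda\|w\|^2 .
\end{equation}

\subsection{Local potentials}
Cover $X$ by finitely many open sets, each relatively compact in a chart on which $\omega=\ddc\psi$. Given $x\in X$, choose one of these sets containing $x$ and translate the coordinates $z$ so that $z(x)=0$. Let $\rho_x$ be $\psi$ minus the pluriharmonic terms of its second order Taylor polynomial at $x$. Both $\rho_x$ and $|\dbar\rho_x|^2$ are of the form $\sum\psi_{j\bar l}(x)z_j\bar z_l+O(|z|^3)$, uniformly in $x$. So there is $\delta>0$, independent of $x$, such that on $B_x=\{|z|<\delta\}$
\begin{equation}\label{eq:rho}
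\ddc\rho_x=\omega,\qquad
c\,d_\omega(x,\cdot)^2\le\rho_x\le C\,d_\omega(x,\cdot)^2,\qquad
|\dbar\rho_x|^2\le\bigl(1+C\sqrt{\rho_x}\bigr)\rho_x .
\end{equation}
We also fix $\chi_x\in C_c^\infty(B_x,[0,1])$ with $\chi_x=1$ on $\{|z|<\delta/2\}$ and $|d\chi_x|\le C$.

\section{Estimates for harmonic forms in singular metrics}\label{sec:local}
The two propositions of this section are independent of each other. Each uses only that $u\in\HH$ is closed and orthogonal to exact forms.

\subsection{A rough bound for $\dbar\gamma$}

\begin{proposition}\label{prop:energy}
If $u\in\HH$ and $\gamma=\hs u$, then $\dbar\gamma$ is square integrable and $\|\dbar\gamma\|^2\le Ck\|u\|^2$.
\end{proposition}

\begin{proof}
Assume $\|u\|=1$, so that $\|u\|_\nu\le1$. Expand $u$ in eigenforms of the Laplacian $\Delta''_\nu$ of $F\otimes M$ for the smooth metric $g_\nu$. Let $u_\nu$ be the part with eigenvalues at most $1$, which is smooth. Since $u$ is closed, so is $u-u_\nu$, and therefore
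\[
u-u_\nu=\dbar v_\nu,\qquad v_\nu=\dbar^*_\nu(\Delta''_\nu)^{-1}(u-u_\nu).
\]
We have
\begin{equation}\label{eq:three}
\|u_\nu\|_\nu\le1,\qquad \|v_\nu\|_\nu\le1,\qquad \|\dbar\hs u_\nu\|_\nu^2\le1+q(3k+a).
\end{equation}
The second bound holds because $\|v_\nu\|_\nu^2=\langle(\Delta''_\nu)^{-1}(u-u_\nu),u-u_\nu\rangle_\nu$. The third follows from \eqref{eq:BKN} and \eqref{eq:reg}.

The norms $\|\cdot\|_\mu$ increase with $\mu$, and any two of them are equivalent. Along a subsequence, $u_\nu$, $v_\nu$ and $\dbar\hs u_\nu$ therefore converge weakly, for each of these norms, to forms $u_\infty$, $v$ and $\dbar\hs u_\infty$. By weak lower semicontinuity the limits obey the bounds \eqref{eq:three} in every norm $\|\cdot\|_\mu$, hence also in $\|\cdot\|$. Moreover $\dbar v=u-u_\infty$, so $v\in\Dom\dbar$. As $u$ is orthogonal to $\dbar v$,
\[
1\ge\|u_\infty\|^2=1+\|\dbar v\|^2 .
\]
Thus $u_\infty=u$, and the third bound gives the assertion.
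\end{proof}

\subsection{The local mass estimate}
The next result is a Gaussian version of Berndtsson's estimate. If the cut-off and the lower order terms are ignored, its proof shows that $t^q\int|u|^2e^{-t\rho_x}dV$ decreases with $t$.

\begin{proposition}\label{prop:mass}
For all $u\in\HH$, $x\in X$ and $t>0$,
\[
\int_X e^{-t\,d_\omega(x,\cdot)^2}|u|^2\,dV\le Ct^{-q}\|u\|^2 .
\]
\end{proposition}

\begin{proof}
We may assume $q\ge1$ and $\|u\|=1$. We omit the subscript $x$ and set
\[
m(t)=\int_B|u|^2e^{-t\rho}\,dV\le1,\qquad\text{so that}\qquad m'(t)=-\int_B\rho\,|u|^2e^{-t\rho}\,dV .
\]
Let $t>a$ and $\kappa=q(t-a)$. The bundle $M$ is trivial on the ball $B$, and there $g=e^{-\phi}$ with $\phi+\rho$ plurisubharmonic. The metric of $F$ multiplied by $e^{-(t-1)\rho}$ has curvature at least $(t-a)\omega$. So Theorem~\ref{thm:L2} gives a form $v$ on $B$ with
\[
\dbar v=u,\qquad \kappa\int_B|v|^2e^{-t\rho}\,dV\le m(t).
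\]
The form $\chi e^{-t\rho}v$, extended by zero, belongs to $\Dom\dbar$, and
\[
\dbar(\chi e^{-t\rho}v)=e^{-t\rho}(\chi u-\theta\wedge v),\qquad \theta=t\chi\,\dbar\rho-\dbar\chi .
\]
This form is orthogonal to $u$. Hence
\[
2\int_B\chi|u|^2e^{-t\rho}\,dV
\le2\int_B|\theta|\,|v|\,|u|\,e^{-t\rho}\,dV
\le m(t)+\frac1\kappa\int_B|\theta|^2|u|^2e^{-t\rho}\,dV ,
\]
where we used $2|\theta||v||u|\le\kappa|v|^2+\kappa^{-1}|\theta|^2|u|^2$. After rearranging,
\begin{equation}\label{eq:key}
\kappa\,m(t)\le\int_B\bigl[\,|\theta|^2+2\kappa(1-\chi)\bigr]\,|u|^2e^{-t\rho}\,dV .
\end{equation}

Choose $t_0>a$, independent of $x$, such that $\chi=1$ near $\{\rho\le t_0^{-1/2}\}$, and let $t\ge t_0$. Where $\rho\le t^{-1/2}$, the bracket in \eqref{eq:key} equals $t^2|\dbar\rho|^2$, which is at most $(1+Ct^{-1/4})t^2\rho$ by \eqref{eq:rho}. Elsewhere the bracket is at most $Ct^2$, and $e^{-t\rho}\le e^{-\sqrt t}$. Therefore
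\[
q(t-a)\,m(t)\le-(1+Ct^{-1/4})\,t^2m'(t)+Ct^2e^{-\sqrt t}.
\]
Dividing by $(1+Ct^{-1/4})t^2$, we find a constant $\beta>0$ such that
\[
m'(t)+\bigl(q\,t^{-1}-\beta\,t^{-5/4}\bigr)m(t)\le Ce^{-\sqrt t}.
\]
It follows that
\[
\frac{d}{dt}\Bigl(t^q\exp(4\beta t^{-1/4})\,m(t)\Bigr)\le Ct^qe^{-\sqrt t},\qquad t\ge t_0 .
\]
The right side is integrable on $[t_0,\infty)$. Since $m\le1$, we conclude that $m(t)\le Ct^{-q}$ for all $t>0$.

Finally, $d_\omega(x,\cdot)^2\ge c\rho$ on $B$ and $d_\omega(x,\cdot)^2\ge c$ outside $B$. So the integral in the statement is at most $m(ct)+e^{-ct}\le Ct^{-q}$.
\end{proof}

\section{Gaussian sections and the spectral gap in smooth metrics}\label{sec:gauss}
All metrics in this section are smooth. The two lemmas are versions of known results, and we include their proofs to make the uniformity of the constants visible. For the first, compare \cite{Laeng}, \cite{Pop} and \cite[Lemma~4.1]{CSWZ}. For the second, compare \cite{MM} and \cite{Qin}.

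\subsection{An auxiliary line bundle and its Gaussian sections}

\begin{lemma}\label{lem:gauss}
There is a constant $b>0$ with the following property. For each $\ell\ge1$ there is a smooth Hermitian line bundle $H$ with a unitary connection of curvature $\ell\omega+\eta$, where $|\eta|\le C$. For each $x\in X$ it has a smooth section $\sigma_x$ such that
\[
|\sigma_x|+|\nabla''\sigma_x|\le Ce^{-b\ell\,d_\omega(x,\cdot)^2}\ \text{ on }X,
\qquad
|\sigma_x|\ge c\ \text{ on }\{d_\omega(x,\cdot)\le b\ell^{-1/2}\}.
\]
\end{lemma}

\begin{proof}
Fix closed real $2$-forms $\eta_j$ such that the classes $[\eta_j/2\pi]$ are a basis of the image of $H^2(X,\Z)$ in $H^2(X,\R)$. Rounding the coordinates of $[\ell\omega/2\pi]$ to integers gives $\eta=\sum s_j\eta_j$ with $|s_j|\le1/2$ such that $[(\ell\omega+\eta)/2\pi]$ is integral. A closed real $2$-form with this property is the curvature of a unitary connection on some smooth line bundle $H$.

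By the Poincar\'e homotopy formula, $\eta=d\alpha$ on $B_x$ with $\alpha$ real and $|\alpha|\le C$. On a ball, unitary connections of rank one with the same curvature are gauge equivalent. So $H|_{B_x}$ has a unit frame $\tau$ with
\[
\nabla\tau=\Bigl(\frac\ell2(\dbar\rho_x-\partial\rho_x)-i\alpha\Bigr)\tau .
\]
Put $\sigma_x=\chi_xe^{-\ell\rho_x/2}\tau$. Then $\nabla''\sigma_x=(\dbar\chi_x-i\chi_x\alpha^{0,1})e^{-\ell\rho_x/2}\tau$, and both estimates follow from \eqref{eq:rho}.
\end{proof}

\subsection{Spectral gap and rank bound}
Let $W=\Omega_X^{n-q}\otimes F\otimes M\otimes H$. The holomorphic structures of the first three factors and the connection of $H$ define an operator $\nabla''$ on $W$-valued forms. It does not depend on the metric of $M$.

\begin{lemma}\label{lem:gap}
There is a constant $A_0\ge1$ with the following property. If $\ell\ge A_0k$ and $\nu\ge1$, there are smooth sections $e_1,\dots,e_N$ of $W$, with $N\le C\ell^n$ and $\|e_j\|_\nu\le1$, such that
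\begin{equation}\label{eq:gap}
\|s\|_\nu^2\le\sum_{j=1}^N|\langle s,e_j\rangle_\nu|^2+\frac2\ell\,\|\nabla''s\|_\nu^2
\end{equation}
for every $L^2$ section $s$ of $W$ with $\nabla''s\in L^2$.
\end{lemma}

\begin{proof}
Give $M$ the metric $g_\nu$, and let $D=\nabla''+\nabla''^*$ act on $W$-valued $(0,\bullet)$-forms. This operator is elliptic and self-adjoint, and it exchanges even and odd degrees. Its square is
\[
D^2=\Delta''+(\nabla'')^2+(\nabla''^*)^2 ,
\]
where $\Delta''$ preserves degrees and $(\nabla'')^2=-i\eta^{0,2}\wedge{}$ has norm at most $C$. A $W$-valued $(0,j)$-form is an $(n,j)$-form with values in $K_X^{-1}\otimes W$. By \eqref{eq:reg}, this bundle has $\Theta^{1,1}\ge(\ell-3k-C)\omega$. For $A_0$ large, \eqref{eq:BKN} thus gives
\begin{equation}\label{eq:odd}
\langle D^2w,w\rangle_\nu\ge\frac\ell2\,\|w\|_\nu^2\qquad\text{for every smooth odd form }w .
\end{equation}

In particular $\ker D$ consists of even forms, so its dimension $N$ is the index of the restriction $D^+$ of $D$ to even forms. The Riemann--Roch formula of Atiyah and Singer \cite{AS}, valid for any smooth bundle $W$, states that
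\[
\ind D^+=\int_X\operatorname{Td}(X)\operatorname{ch}(W).
\]
The classes $c_1(M)$ and $c_1(H)$ are represented by $\Theta_{g_0}(M)/2\pi$ and $(\ell\omega+\eta)/2\pi$. Both forms are bounded by $C\ell$, and hence $N\le C\ell^n$.

If $Dw=\mu w$ with $\mu\ne0$ and $w\ne0$, then the odd part of $w$ is a nonzero eigenform of $D^2$ with eigenvalue $\mu^2$. So $\mu^2\ge\ell/2$ by \eqref{eq:odd}. Let $e_1,\dots,e_N$ be the components of degree zero of an orthonormal basis of $\ker D$. Since $Ds=\nabla''s$, expanding $s$ in eigenforms of $D$ gives \eqref{eq:gap}.
\end{proof}

\begin{remark}
The index formula is only a shortcut to the bound $N\le C\ell^n$. Let $D_0$ be the operator $D$ formed with $g_0$. It differs from $D$ by a term of order zero, so $N=\ind D_0^+\le\dim\ker D_0$. For $g_0$ all curvatures are $O(\ell)$, and the Lichnerowicz formula gives $\|\nabla w\|_0^2\le C\ell\|w\|_0^2$ for $w\in\ker D_0$. Cover $X$, with bounded overlap, by $O(R^{-2n})$ balls of radius $R=\varepsilon\ell^{-1/2}$. In a radially parallel unitary frame on such a ball, the connection form is $O(\ell R)$. If the coefficients of $w$ have mean zero on every ball, the Poincar\'e inequality gives $\|w\|_0^2\le CR^2(\ell+\ell^2R^2)\|w\|_0^2$. For a small fixed $\varepsilon$ this forces $w=0$. Thus $\dim\ker D_0\le C\ell^n$.
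\end{remark}

\section{Proof of the main theorems}\label{sec:proof}
We apply Lemma~\ref{lem:gap} to harmonic forms localized at a point $x$, and then average over $x$.

\begin{proposition}\label{prop:count}
Let $r=\dim\HH$. There is a constant $C_1$ such that, for every $\ell\ge A_0k$,
\[
r\le C_1\Bigl(\ell^{\,n-q}+\frac k\ell\,r\Bigr).
\]
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_r$ be an orthonormal basis of $\HH$, and regard $\gamma_i=\hs u_i$ as a section of $\Omega_X^{n-q}\otimes F\otimes M$. Fix $\nu$, and take $\sigma_x$ and $e_1,\dots,e_N$ from Lemmas~\ref{lem:gauss} and~\ref{lem:gap}. Put $G_x(y)=e^{-b\ell\,d_\omega(x,y)^2}$.

Recall that $|\cdot|_\nu\le|\cdot|$. For $u\in\HH$, the Cauchy--Schwarz inequality and Proposition~\ref{prop:mass} give
\[
|\langle \hs u\otimes\sigma_x,e_j\rangle_\nu|^2
\le C\int_XG_x|u|^2\,dV\int_XG_x|e_j|_\nu^2\,dV
\le C\ell^{-q}\|u\|^2\int_XG_x|e_j|_\nu^2\,dV .
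\]
This bounds the norm of the linear functional $u\mapsto\langle\hs u\otimes\sigma_x,e_j\rangle_\nu$ on $\HH$. Computing that norm in the basis $(u_i)$, we get
\begin{equation}\label{eq:low}
\sum_{i=1}^r|\langle\gamma_i\otimes\sigma_x,e_j\rangle_\nu|^2\le C\ell^{-q}\int_XG_x|e_j|_\nu^2\,dV .
\end{equation}
On the other hand, by the Leibniz rule and Lemma~\ref{lem:gauss},
\begin{equation}\label{eq:high}
|\nabla''(\gamma_i\otimes\sigma_x)|_\nu^2\le C\,G_x\bigl(|\gamma_i|^2+|\dbar\gamma_i|^2\bigr),
\end{equation}
and the right side is integrable by Proposition~\ref{prop:energy}.

Apply \eqref{eq:gap} to $s=\gamma_i\otimes\sigma_x$ and sum over $i$. With \eqref{eq:low}, \eqref{eq:high} and the lower bound for $|\sigma_x|$, this yields
\begin{equation}\label{eq:atx}
\int_{d_\omega(x,\cdot)\le b\ell^{-1/2}}\ \sum_{i=1}^r|u_i|_\nu^2\,dV\le C\int_XG_x\,f\,dV ,
\end{equation}
where
\[
f=\ell^{-q}\sum_{j=1}^N|e_j|_\nu^2+\ell^{-1}\sum_{i=1}^r\bigl(|\gamma_i|^2+|\dbar\gamma_i|^2\bigr)
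\]
does not depend on $x$.

Now integrate \eqref{eq:atx} with respect to $x$. A ball of radius $b\ell^{-1/2}$ has volume at least $c\ell^{-n}$, while $\int_XG_x(y)\,dV(x)\le C\ell^{-n}$ for every $y$. By Fubini's theorem, the bound $N\le C\ell^n$ and Proposition~\ref{prop:energy},
\[
\sum_{i=1}^r\|u_i\|_\nu^2\le C\int_Xf\,dV\le C_1\Bigl(\ell^{\,n-q}+\frac k\ell\,r\Bigr).
\]
The constant $C_1$ does not depend on $\nu$ or $\ell$, and the left side tends to $r$ as $\nu\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemma~\ref{lem:hodge}, the dimension to be estimated is the finite number $r$. Take $\ell=Ak$ in Proposition~\ref{prop:count}, with $A=\max\{A_0,2C_1\}$. Then $r\le C_1(Ak)^{n-q}+r/2$, so $r\le2C_1A^{n-q}k^{n-q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a smooth metric $h_0$ on $L$ and $C_L\ge1$ with $-C_L\omega\le\Theta_{h_0}(L)\le C_L\omega$. Apply Theorem~\ref{thm:uniform} to $M=L^k$, $g_0=h_0^k$ and $g=h^k$, with $C_Lk$ in place of $k$. The resulting bound $C(C_Lk)^{n-q}$ does not depend on $h$.
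\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nef}]
Since $L$ is nef, for each $k\geq1$ it has a smooth metric $h_k$ with $\Theta_{h_k}(L)\ge-\omega/k$. Take $M$ and $g_0$ as in the preceding proof and $g=h_k^k$. Then $\Theta_g(M)\ge-\omega$ and $\I(g)=\mathcal O_X$, so Theorem~\ref{thm:uniform} gives the estimate.
\end{proof}

\end{document}
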